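\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}[1]{\Pr\left[#1\right]}
\newcommand{\expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}}
\newcommand{\STR}{\textnormal{\textsc{Str}}}

\title{A Short Proof of the Power of Recruitment in Two-sided Markets}
\author{Claude}
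\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the question of how many agents must be recruited into a double auction before a prior-independent mechanism matches the first-best gains from trade (GFT) of the original market. Cai, Liaw, Mehta, and Zhao \cite{CLMZ24} proved that if buyers are at least as numerous as sellers and their distribution first-order stochastically dominates that of the sellers, then Seller Trade Reduction needs only a constant number $c$ of new agents on each side. Their analysis takes $c \geq 20000$.

We give a short, self-contained proof of this theorem with $c=2$, which is the best possible constant. The proof looks at one price threshold at a time and consists of two symmetry arguments. A brief additional step shows that the two new sellers are enough without any new buyers. We also derive the second main result of \cite{CLMZ24}, on market agnostic recruitment, from Harris' inequality, with a bound that matches their lower bound.
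\end{abstract}

\section{Introduction}
This paper is about the gains from trade (GFT) that simple mechanisms can obtain in two-sided markets. In such a market, a platform stands between buyers and sellers who both hold private information, and it must elicit that information without subsidizing the trades. Myerson and Satterthwaite \cite{MS83} showed that this is in general incompatible with full efficiency. One response, in the spirit of Bulow and Klemperer \cite{BK96}, is to keep the mechanism simple and to make up for its inefficiency by attracting a few more participants.

Babaioff, Goldner, and Gonczarowski \cite{BGG20} brought this approach to the double auction, where $m$ buyers draw values from $F_B$ and $n$ sellers draw values from $F_S$. They compared variants of McAfee's Trade Reduction mechanism \cite{McA92} in an augmented market with the first best in the original market. One recruit is enough if $F_B=F_S$, while no finite number is enough for arbitrary distributions. If $F_B$ first-order stochastically dominates (FSD) $F_S$, they showed that $n(m+4\sqrt m)$ new buyers are enough. Cai, Liaw, Mehta, and Zhao \cite{CLMZ24} then removed the dependence on the market size by recruiting on both sides.

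The proof in \cite[Section~3 and Appendix~C]{CLMZ24} takes considerable work. It singles out four blocks of the sorted quantiles, uses them to define a good and a bad event, and bounds the conditional change in GFT on each. It then compares the probabilities of the two events through estimates on binomial coefficients, separately for large and for small $n/m$. We show that the theorem can be proved without any of these steps.

\subsection{Our results}
Table~\ref{table:results} compares our bounds with those of \cite{CLMZ24}. Write $\OPT(m,n)$ and $\STR(m,n)$ for the expected GFT of the first best and of Seller Trade Reduction (STR) with $m$ buyers and $n$ sellers. Our main contribution is a new proof of the following theorem, which is \cite[Theorem~1.1]{CLMZ24} with $c=2$.

\begin{theorem}\label{thm:main}
If $m\geq n\geq 1$ and $F_B$ FSD $F_S$, then $\STR(m+2,n+2)\geq \OPT(m,n)$.
\end{theorem}

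The entire proof is in Section~\ref{sec:main}. It allows atoms, unbounded supports and infinite means, and it treats all $m\geq n$ at once.

\begin{remark}
The theorem is false with one new agent on each side, for every $m=n$ (Proposition~\ref{prop:lb}).
\end{remark}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Recruitment & Bound in \cite{CLMZ24} & This Work & Lower Bound\\
\hline
Both sides (per side) & $O(1)$ & $2$ (Theorem~\ref{thm:main}) & $2$ (Proposition~\ref{prop:lb})\\
\hline
Sellers only & left open & $2$ (Theorem~\ref{thm:sellers}) & $2$ \cite{BGG20}\\
\hline
Market agnostic & $O(1/(\eps\gamma^2))$ & $4/(\eps\gamma)$ (Theorem~\ref{thm:agnostic}) & $\Omega(1/(\eps\gamma))$ \cite{CLMZ24}\\
\hline
\end{tabular}
\caption{Numbers of recruits. In the first two rows, $m\geq n$, $F_B$ FSD $F_S$, and STR must match the original first best. In the last row, Trade Reduction must obtain a $1-\eps$ fraction of the augmented first best.}
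\label{table:results}
\end{table}

Cai et al.\ \cite[Section~5]{CLMZ24} ask what can be achieved by recruiting on the smaller side alone. In Appendix~\ref{app:sellers} we combine the two lemmas behind Theorem~\ref{thm:main} with Markov's inequality to obtain the following strengthening.

\begin{theorem}\label{thm:sellers}
If $m\geq n\geq 1$ and $F_B$ FSD $F_S$, then $\STR(m,n+2)\geq \OPT(m,n)$.
\end{theorem}

A single seller is not enough, even when $m=n=1$; this is the seller version of \cite[Theorem~1.3]{BGG20}.

Finally, the second main result of Cai et al.\ \cite[Theorem~1.4]{CLMZ24} also has a short proof, which is independent of the rest of this paper. It improves their error term $O(1/(\gamma^2c))$ to the order of their lower bound \cite[Appendix~D.2]{CLMZ24}.

\begin{theorem}\label{thm:agnostic}
Let $\gamma\in(0,1/2]$. To an arbitrarily correlated market, add $c$ buyers and $c$ sellers whose values are independent of each other and of that market, and whose distributions satisfy $F_{B,i}^{-1}(1-\gamma)\geq F_{S,j}^{-1}(\gamma)$ for all $i,j\in[c]$. In the augmented market, the expected GFT of Trade Reduction is at least a $1-4/(\gamma c)$ fraction of the expected first-best GFT.
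\end{theorem}

\subsection{Additional Related Work}
The closest works are \cite{CLMZ24} and \cite{BGG20}. From them we take the device of generating all values from exchangeable quantiles. Swaps of agents also appear in \cite{CLMZ24}, where they symmetrize an event within a block of quantiles. Our Lemma~\ref{lem:high} can be read as a single-threshold form of the result of \cite{BGG20} for $F_B=F_S$. Writing GFT as an integral over prices is standard in bilateral trade; see, e.g., McAfee \cite{McA08}. The step that handles $F_B\neq F_S$ is the exchange argument in Lemma~\ref{lem:low}.\footnote{The proof in \cite{CLMZ24} is the only earlier proof of a constant bound available to us. We have an unconfirmed recollection of a 2026 announcement that two additional traders on the smaller side suffice, for which we can give neither a reference nor a comparison of proofs. We therefore claim no priority for the statement of Theorem~\ref{thm:sellers} or for the constant $2$.}

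\paragraph{Approximations in two-sided markets.}
When the priors are known, a constant fraction of the first-best GFT is attainable in bilateral trade without recruitment \cite{DMSW22}. Hartline and Wang \cite{HW25} give a simple geometric proof of this, and Liu, Qin, Ren, and Wang \cite{LQRW26} show that the fraction can be taken to be $1/2$.

\paragraph{Recruitment in one-sided markets.}
For revenue maximization, the theorem of \cite{BK96} has many extensions. We refer to \cite{CLMZ24} for an overview and to \cite{BFL26} for recent results on multi-unit auctions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Double Auction and First Best.}
A market has $M$ unit-demand buyers and $N$ sellers, each of whom owns one copy of the same item. Sort the buyers' values as $b^{(1)}\geq\dots\geq b^{(M)}$ and the sellers' values as $s^{(1)}\leq\dots\leq s^{(N)}$, and put $s^{(N+1)}=\infty$. For $i\leq\min\{M,N\}$, trading the $i$-th pair yields GFT $b^{(i)}-s^{(i)}$. The \emph{optimal trade size} $r$ is the number of pairs with $b^{(i)}\geq s^{(i)}$, and the \emph{first best} trades the first $r$ pairs.

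\paragraph{Trade Reduction.}
Every variant of Trade Reduction trades either the first $r$ pairs or all but the last of them. Theorem~\ref{thm:agnostic} uses nothing more. The other results concern the following variant, which is prior-independent, dominant strategy incentive compatible, individually rational and weakly budget balanced \cite{BGG20}.

\begin{definition}[Seller Trade Reduction \cite{BGG20}]
If $r=0$, nobody trades. If $r\geq1$ and $b^{(r)}\geq s^{(r+1)}$, the first $r$ pairs trade at price $s^{(r+1)}$. In the remaining case the first $r-1$ pairs trade, at price $b^{(r)}$ for buyers and $s^{(r)}$ for sellers.\footnote{The definition in \cite{CLMZ24} also drops the last pair when $r=M<N$. The two definitions agree whenever $M\geq N$, and in particular in Theorem~\ref{thm:main}. Theorem~\ref{thm:sellers} refers to the definition given here.}
\end{definition}

\paragraph{Quantiles and Stochastic Dominance.}
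Each agent draws an independent uniform \emph{quantile} $u\in(0,1)$. A buyer then has value $b(u)=F_B^{-1}(u)$ and a seller has value $s(u)=F_S^{-1}(u)$, where $F^{-1}(u)=\inf\{x: F(x)\geq u\}$. These functions are non-decreasing, and $s(u)\leq t$ if and only if $u\leq F_S(t)$. The condition that $F_B$ FSD $F_S$ means that $b(u)\geq s(u)$ for all $u$. We ignore the null event that two quantiles coincide.

\section{Two Agents per Side Suffice when \texorpdfstring{$F_B$}{FB} FSD \texorpdfstring{$F_S$}{FS}}\label{sec:main}
In this section we prove Theorem~\ref{thm:main}. We work in a market with $M$ buyers and $N$ sellers, which will be the augmented market, and assume that $F_B$ FSD $F_S$.

\subsection{Proof Techniques}
The GFT of a trade is the length of the interval between the two values. It therefore suffices to compare, for each threshold $t$, the expected numbers of trades whose intervals contain $t$. For the first best, this number is the minimum of the demand $B$ and the supply $S$ at price $t$. STR loses at most one of these trades, and only when $1\leq S\leq B$. In that situation supply is the bottleneck, so each recruited seller accounts for $S/N$ trades on average.

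This would finish the proof if $S$ were always at least $N/2$. In general, we distinguish two events according to the quantile of the $S$-th highest buyer. If this quantile is high, a loss has probability at most $S/N$. If it is low, a loss may be certain, but then $S$ is at least $N/2$ on average.

\subsection{Construction of the Events}
Fix $t\in\mathbb{R}$. Let $B$ be the number of buyers with value greater than $t$, and let $S$ be the number of sellers with value at most $t$. Define the \emph{loss event}
\[
\cL=\left\{r\geq1 \text{ and } s^{(r)}\leq t<b^{(r)}<s^{(r+1)}\right\},
\]
on which STR drops a pair whose interval contains $t$. We suppress the dependence on $t$ in the notation. Since $s^{(i)}\leq t<b^{(i)}$ holds exactly when $i\leq\min\{B,S\}$, Tonelli's theorem gives
\begin{equation}\label{eq:integral}
\OPT(M,N)=\int_{\mathbb{R}}\expect{\min\{B,S\}}dt,
\qquad
\STR(M,N)=\int_{\mathbb{R}}\Big(\expect{\min\{B,S\}}-\prob{\cL}\Big)\,dt.
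\end{equation}

Let $q=F_S(t)$. Call an agent \emph{high} if her quantile exceeds $q$ and \emph{low} otherwise. Then $S$ is the number of low sellers. Let $H$ be the number of high buyers. A high buyer with quantile $u$ has $b(u)\geq s(u)>t$, so $H\leq B$.

When $1\leq S\leq M$, we call the buyer with the $S$-th largest quantile the \emph{pivot}. Her value is $b^{(S)}$. The words ``above'' and ``below'' always compare quantiles. We split $\{1\leq S\leq B\}$ into two events:
\begin{align*}
\cE_1&=\{1\leq S\leq H\}=\{\text{the pivot exists and is high}\},\\
\cE_2&=\{H<S\leq B\}=\{\text{the pivot exists, is low, and has value greater than $t$}\}.
\end{align*}
On $\cL$ we have $1\leq r=S\leq B$, so $\cL\subseteq\cE_1\cup\cE_2$. We need one lemma for each event.

\begin{lemma}\label{lem:high}
$\prob{\cL\cap\cE_1}\leq\expect{\frac SN\cdot\ind{\cE_1}}$.
\end{lemma}

\begin{lemma}\label{lem:low}
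If $M\geq N-1$, then $\prob{\cE_2}\leq2\,\expect{\frac SN\cdot\ind{\cE_2}}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M=m+2$ and $N=n+2$, and let $S'$ be the number of low sellers among the $n$ original ones. The difference $\min\{B,S\}-\min\{B,S'\}$ is non-negative, and it equals $S-S'$ when $S\leq B$. By symmetry among the sellers, $\expect{S-S'\mid B,S}=2S/N$. The two lemmas now give
\[
\expect{\min\{B,S\}}-\expect{\min\{B,S'\}}
\geq2\,\expect{\tfrac SN\cdot\ind{S\leq B}}
\geq\prob{\cL\cap\cE_1}+\prob{\cE_2}
\geq\prob{\cL}.
\]
This holds for every $t$, so \eqref{eq:integral} yields $\STR(m+2,n+2)\geq\OPT(m+2,n)\geq\OPT(m,n)$.
\end{proof}

\subsection{Proofs of the Two Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
Let $T$ be the set of the $N$ agents with the largest quantiles. Suppose that $\cL\cap\cE_1$ occurs. Every high seller has value at least $s^{(S+1)}>b^{(S)}$, so by stochastic dominance she is above the pivot. Every low seller is below the pivot, because the pivot is high. Thus exactly $N-S$ sellers and $S-1$ buyers are above the pivot, and so
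\begin{equation}\label{eq:T}
\text{$T$ contains exactly $S$ buyers, and its lowest member is a buyer.}
\end{equation}
Now condition on the set $T$ and on the set of high agents. This determines $S$ and $H$, and hence whether $\cE_1$ occurs. If it does, there are $H+N-S\geq N$ high agents, so all members of $T$ are high. Permuting their quantiles then preserves the conditioning, so each of them is equally likely to be the lowest. Hence \eqref{eq:T} has conditional probability either $0$ or $S/N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
For a buyer $i$ and a seller $j$, define
\begin{align*}
\cX_{ij}&=\cE_2\cap\{\text{$i$ is below the pivot and $j$ is high}\},\\
\cY_{ij}&=\cE_2\cap\{\text{$i$ is above the pivot and $j$ is low}\}.
\end{align*}
Take an outcome in $\cX_{ij}$. The quantiles $u_i$ and $u_j$ of the two agents satisfy $u_i<u_{\mathrm{pivot}}\leq q<u_j$. Exchange $u_i$ and $u_j$. Seller $j$ becomes low, so $S$ increases by one. Buyer $i$ moves above the old pivot, whose rank among the buyers therefore also increases by one. So \emph{the same buyer is still the pivot}. Her quantile and value have not changed, and thus the new outcome is in $\cY_{ij}$.

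The exchange preserves the joint distribution of the quantiles, so $\prob{\cX_{ij}}\leq\prob{\cY_{ij}}$. Summing over all $i$ and $j$ gives
\[
\expect{(M-S)(N-S)\cdot\ind{\cE_2}}\leq\expect{(S-1)S\cdot\ind{\cE_2}}.
\]
The terms in $S^2$ cancel, leaving $MN\cdot\prob{\cE_2}\leq(M+N-1)\cdot\expect{S\cdot\ind{\cE_2}}$. Since $M+N-1\leq2M$, the lemma follows.
\end{proof}

\section{Market Agnostic Recruitment}\label{sec:agnostic}
We turn to Theorem~\ref{thm:agnostic}. As in \cite{CLMZ24}, we count the new buyers and sellers with favorable quantiles and use the monotonicity of the first best. We replace their combinatorial lemma with a classical correlation inequality.

\begin{fact}[Harris' inequality \cite{Har60}]\label{fact:harris}
If $W$ and $Z$ are non-negative, coordinatewise non-decreasing functions of finitely many independent real random variables, then $\expect{WZ}\geq\expect{W}\expect{Z}$.
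\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:agnostic}]
Condition on the values in the original market. Let $X$ count the new buyers with quantile at least $1-\gamma$, and let $Y$ count the new sellers with quantile at most $\gamma$. Each of these buyers has value at least that of each of these sellers, so $r\geq\min\{X,Y\}$. Let $W$ be the realized first-best GFT of the augmented market. Trade Reduction drops at most the least valuable of the $r$ trades, so its GFT is at least $WZ$, where
\[
Z=1-\frac{1}{\max\{1,\min\{X,Y\}\}}\geq1-\frac2{X+1}-\frac2{Y+1}.
\]
Both $W$ and $Z$ are non-negative and non-decreasing in the new buyers' quantiles and in the negatives of the new sellers' quantiles. Hence $\expect{WZ}\geq\expect{W}\expect{Z}$ by Fact~\ref{fact:harris}. Both $X$ and $Y$ are binomial with parameters $c$ and $\gamma$, and
\[
\expect{\frac1{X+1}}=\frac{1-(1-\gamma)^{c+1}}{\gamma(c+1)}\leq\frac1{\gamma c}.
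\]
So $\expect{Z}\geq1-4/(\gamma c)$. Averaging over the original market finishes the proof.
\end{proof}

\section{Summary}
We have shown that, at every price threshold, two recruited sellers contribute at least as many trades in expectation as STR gives up. This proves the main theorem of \cite{CLMZ24} with the optimal constant. The argument relies on the agents within each side being identically distributed. A natural next question is whether a comparable guarantee holds when they are independent but have different distributions.

\appendix

\section{Recruiting Only Sellers}\label{app:sellers}
When $m>n$, the proof of Theorem~\ref{thm:main} already works with $M=m$. To include the case $m=n$, we add the two sellers one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:sellers}]
Fix $t$ and number the sellers $1,\dots,n+2$. Write $S_k$, $\cL_k$, $\cE_{1,k}$ and $\cE_{2,k}$ for the objects of Section~\ref{sec:main} in the market with the $m$ buyers and the first $k$ sellers. The quantities $B$, $H$ and $q$ do not depend on $k$. Let $\cA_k$ be the event that seller $k$ is low. Adding seller $k$ raises the minimum of demand and supply by one if $\cA_k$ occurs and $S_k\leq B$, and leaves it unchanged otherwise. The expected increase is therefore
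\[
g_k=\prob{\cA_k\cap\cE_{1,k}}+\prob{\cA_k\cap\cE_{2,k}}.
\]
By \eqref{eq:integral}, it suffices to show that $\prob{\cL_{n+2}}\leq g_{n+1}+g_{n+2}$. By symmetry among the sellers, $\prob{\cA_k\cap\cE_{\ell,k}}=\expect{\frac{S_k}{k}\cdot\ind{\cE_{\ell,k}}}$ for $\ell=1,2$. These are the expectations in Lemmas~\ref{lem:high} and~\ref{lem:low}.

Let $\alpha=\prob{\cE_{2,n+1}}$. If seller $n+2$ is high, then $\cE_{2,n+2}$ occurs exactly when $\cE_{2,n+1}$ does. So Lemma~\ref{lem:high} with $N=n+2$ gives
\[
\prob{\cL_{n+2}}\leq\prob{\cA_{n+2}\cap\cE_{1,n+2}}+\prob{\cE_{2,n+2}}=g_{n+2}+(1-q)\alpha.
\]
It remains to show that $g_{n+1}\geq(1-q)\alpha$. Let $\beta=\prob{S_n\geq H}$. We have $\cA_{n+1}\cap\cE_{1,n+1}=\cA_{n+1}\cap\{S_n<H\}$, and Lemma~\ref{lem:low} applies with $M=m$ and $N=n+1$. Hence
\[
g_{n+1}\geq q(1-\beta)+\alpha/2.
\]
This is enough if $q\geq1/2$, so suppose that $q<1/2$. Since $H<S_{n+1}$ implies $H\leq S_n$, we have $\alpha\leq\beta$. Moreover, $S_n\geq H$ means that at least $m$ of the $m+n$ original agents are low, so Markov's inequality gives $\beta\leq(m+n)q/m\leq2q$. Therefore $q(1-\beta)\geq(1/2-q)\beta\geq(1/2-q)\alpha$, and again $g_{n+1}\geq(1-q)\alpha$.
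\end{proof}

\section{Lower Bound}\label{app:lb}

\begin{proposition}\label{prop:lb}
There are distributions such that $F_B$ FSD $F_S$ and $\STR(n+1,n+1)<\OPT(n,n)$ for every $n\geq1$.
\end{proposition}

\begin{proof}
Every agent has value $101$ with probability $1/10$. Otherwise, a buyer has value $100$ and a seller has value $0$. Then $F_B$ FSD $F_S$. In a market with equally many buyers and sellers, let $S$ count the sellers with value $0$ and let $H$ count the buyers with value $101$. The first-best GFT is $100S+\min\{H,S\}$, so
\[
\OPT(n+1,n+1)\leq\OPT(n,n)+91.
\]
Now take $N=n+1\geq2$ agents on each side. If $H<S$, then $r=S$ and $b^{(r)}=100<s^{(r+1)}$, so STR drops a trade worth $100$. If $H\geq S$, then at least $N$ of the $2N$ agents have value $101$, which happens with probability at most $\binom{2N}{N}10^{-N}\leq0.06$. Hence
\[
\STR(n+1,n+1)\leq\OPT(n+1,n+1)-94<\OPT(n,n).\qedhere
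\]
\end{proof}

\end{document}
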